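# A capacity criterion for essential self-adjointness of drift-diffusion operators on rough domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H_0=-\rho^{-1}\nabla\cdot\rho\mathbb D\nabla$ on a John or uniform domain in $\mathbb R^d$. Suppose $\mathbb D\asymp\delta^\beta I$ and $\rho\asymp\delta^\gamma$, where $\delta$ is the distance to the boundary, $0\le\beta<2$ and $\gamma\ge0$. We prove that $H_0$ is essentially self-adjoint if and only if the boundary has zero Riesz capacity of order $d+2\beta+\gamma-4$. We also prove the corresponding criterion in $L^p$, $1<p<\infty$. Sufficiency holds on every domain and needs only upper bounds on the coefficients. For Ahlfors regular boundaries and locally finite mass, we obtain the exact threshold for all real exponents, including the endpoint.

## 1. Introduction

Let $\Omega\subsetneq\mathbb R^d$, $d\ge2$, be a domain. Let $\rho>0$ and the real symmetric matrix $\mathbb D>0$ be locally Lipschitz in $\Omega$. Let $\mu$ be the measure $\rho\,dx$ on $\Omega$, and put
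$$H_0=-\rho^{-1}\nabla\cdot\rho\mathbb D\nabla,\qquad H=H_0+V,\qquad 0\le V\in L^\infty_{\rm loc}(\Omega).$$
If $\Omega$ is unbounded, we assume $\|\mathbb D(x)\|=O(|x|^2)$ as $|x|\to\infty$.

Fix $1<p<\infty$ and $q=p/(p-1)$. We call $H$ **$L^p$-unique** if $(H+1)C_c^\infty(\Omega)$ is dense in $L^p(\mu)$. For $p=2$ this is essential self-adjointness.

Write $\delta_K=\operatorname{dist}(\cdot,K)$, $\delta=\delta_{\partial\Omega}$, $\Gamma(f,g)=\nabla f\cdot\mathbb D\nabla g$ and $\Gamma(f)=\Gamma(f,f)$. "Near $K$" means on $\Omega\cap\{\delta_K<r\}$ for some $r>0$. Our model hypothesis is
$$\mathbb D\asymp\delta^\beta I,\qquad \rho\asymp\delta^\gamma. \tag{1}$$

### Previous results

**Smooth boundaries.** Nenciu and Nenciu [NN1, Theorem 5.3] treat bounded domains whose boundary has finitely many separated pieces. They prove essential self-adjointness if each piece satisfies one of two conditions. Either $\|\mathbb D\|\lesssim\delta^2$ near the piece, or the piece is a $C^2$ submanifold of codimension $\kappa$ near which (1) holds with $\beta<2$ and
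$$(\beta+\gamma+\kappa-2)^2\ge\Lambda(2-\beta)^2,\qquad \Lambda=\frac{D_+\rho_+}{D_-\rho_-}. \tag{2}$$
Here $D_\pm,\rho_\pm$ are the constants in (1). For $\Lambda=1$, condition (2) says that $\gamma+\kappa\ge2(2-\beta)$ or $\gamma+\kappa\le0$. It deteriorates as $\Lambda$ grows. The sequel [NN2] allows anisotropy, variable exponents and singular potentials. It requires a $C^2$ boundary and bounds on derivatives of the coefficients.

**Rough boundaries.** Robinson [R1–R3] takes $\rho=1$ and $\delta^{-\beta}\mathbb D$ asymptotic to a Lipschitz multiple of the identity. For $C^{1,1}$ and convex domains he shows that $\beta>3/2$ is sufficient and $\beta\ge3/2$ is necessary. For uniform domains with Ahlfors regular boundary, his sufficient condition involves a Hardy constant, and the resulting threshold can be arbitrarily close to $2$.

In [R1] he suggests the threshold
$$\beta\ge2-(d-\dim_H\partial\Omega)/p \tag{3}$$
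for $L^p$-uniqueness, while warning that finer features of the boundary probably matter. The case $p=1$ is treated in [LR].

**Removable sets.** For the Laplacian on $\mathbb R^d\setminus K$, the classical criterion is the vanishing of the Bessel capacity $C_{2,p}(K)$; see [AH]. Hinz, Masamune and Suzuki [HMS] extend this to ambient spaces admitting a truncation estimate for potentials. Pigola, Valtorta and Veronelli [PVV] and Bisterzo, Lincastri and Veronelli [BLV] give Minkowski and Hausdorff criteria for subsets of smooth complete manifolds.

The paper [PVV] also has a parabolicity criterion for incomplete manifolds, with exponent strictly above $2p$ in our notation. Its method reaches the strict inequality case of the second alternative in Theorem 2(i) below.

### New results

Call a compact set $K$ **$(s,p)$-null** if every probability measure $\nu$ on $K$ has
$$I_{s,p}(\nu):=\int_K\int_0^1\Big(\frac{\nu(B(\xi,r))}{r^s}\Big)^{q-1}\frac{dr}r\,d\nu(\xi)=\infty .$$
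If $s<0$, only the empty set is null. If $s\ge d$, every compact set is null. For $0\le s<d$, Wolff's inequality [AH, §4.5] identifies nullity with the vanishing of the Bessel capacity $C_{(d-s)/p,\,p}$. For $p=2$ it is the vanishing of Riesz $s$-capacity, or of logarithmic capacity if $s=0$. Our proofs use only the definition.

We say that $\Omega$ satisfies the **twisted cone condition near $K$** if there are $c,r_0\in(0,1]$ with the following property. Every $x\in\Omega$ with $\delta_K(x)<r_0$ is the initial point of a $1$-Lipschitz curve $z:[0,r_0]\to\Omega$ with $\delta(z(t))\ge ct$. Bounded John domains and all uniform domains satisfy this near each compact subset of the boundary.

**Theorem 1 (capacity criterion).** *Let $0\le\beta<2$, $\gamma\ge0$ and $s=d+\gamma-(2-\beta)p$. Suppose (1) and the twisted cone condition hold near each compact subset of $\partial\Omega$. Then*
$$H_0\text{ is }L^p\text{-unique}\iff\text{every compact subset of }\partial\Omega\text{ is }(s,p)\text{-null}.$$
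*The implication $\Leftarrow$ holds also for $H$, on every domain, and needs only the upper bounds in (1).*

A compact set $K$ is *Ahlfors regular of codimension* $\kappa\in(0,d]$ if it carries a measure $\nu_K$ with $\nu_K(B(\xi,r))\asymp r^{d-\kappa}$ for $\xi\in K$ and $r\le1$. In the next theorem, $\beta$ and $\gamma$ are arbitrary real numbers and may depend on the piece.

**Theorem 2.** *Let $\partial\Omega$ be a finite disjoint union of compact pieces.*

*(i) $H$ is $L^p$-unique if each piece $K$ satisfies one of the following:*

- *$\|\mathbb D\|\lesssim\delta^2$ near $K$;*
- *$K$ is Ahlfors regular of codimension $\kappa$, the upper bounds in (1) hold near $K$, and $\gamma+\kappa\ge p(2-\beta)$;*
- *(1) holds near $K$ with $\gamma\le-d$.*

*(ii) Suppose one piece $K$ is Ahlfors regular of codimension $\kappa$, and (1) and the twisted cone condition hold near $K$. If $0<\gamma+\kappa<p(2-\beta)$, then $H_0$ is not $L^p$-unique.*

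Thus, in the finite mass range $\gamma+\kappa>0$, both the factor $\Lambda$ and the $C^2$ hypothesis disappear from (2), and the resulting condition is also necessary.

In particular, for $\rho=1$, condition (3) is necessary and sufficient on bounded John domains with Ahlfors regular boundary. For $p=2$ it reads $\beta\ge3/2$ on Lipschitz domains and $\beta\ge1+\log2/\log3$ on the von Koch snowflake.

Without Ahlfors regularity, dimension does not decide the critical case. For $0<s<d-1$, a hyperplane contains compact sets of dimension $s$ with zero Riesz $s$-capacity, and others with positive capacity. Theorem 1 applies to the complements of both.

The sufficiency statements follow from a more general theorem, in which the pieces need not be separated.

**Theorem 3.** *$H$ is $L^p$-unique if $\partial\Omega$ is a countable union of compact sets $K$, each satisfying one of the following.*

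*(a) For some $\beta<2$, $N\in\mathbb R$ and $P>p$, the set $K$ is $(N-(2-\beta)p,\,p)$-null and*
$$\int_{B(\xi,r)}\big(1+r^{-\beta}\|\mathbb D\|\big)^P d\mu\lesssim r^N\qquad(\xi\in K,\ r\text{ small}). \tag{4}$$

*(b) For large $k$, put $L_k=\Omega\cap\{2^{-k-1}<\delta_K<2^{-k}\}$ and $a_k=4^k\operatorname{ess\,sup}_{L_k}\Gamma(\delta_K)$. Either $(a_k)$ is bounded, or*
$$\sum_k\big(a_k^p\,\mu(L_k)\big)^{-1/(p-1)}=\infty .$$

*(c) Condition (1) holds near $K$ with $\gamma\le-d$.*

The method also applies to incomplete manifolds that have no smooth extension.

**Theorem 4.** *Let $M$ be a connected Riemannian manifold with a smooth positive measure $\mu$. Suppose closed bounded subsets of its metric completion $\overline M$ are compact. Suppose $\overline M\setminus M$ is a countable union of compact sets $K$ with*
$$\lim_{\varepsilon\to0}\ \inf\Big\{\sum_i\frac{\mu(B(x_i,2r_i))}{r_i^{2p}}:\ K\subset\bigcup_iB(x_i,r_i),\ x_i\in K,\ r_i<\varepsilon\Big\}<\infty .$$
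*Then $-\Delta_\mu+V$ is $L^p$-unique for every $0\le V\in L^\infty_{\rm loc}$.*

**Scope.** The only part of [NN1, Theorem 5.3] not contained in Theorem 2 is the strip $-d<\gamma\le-\kappa$. We do not classify this strip. Section 6 shows that the dependence on $\Lambda$ cannot in general be removed there. We do not treat stochastic completeness or confinement produced by the potential.

**Method.** We attach a subadditive set function to a hypothetical deficiency vector, by taking minima of nonlinear test functions. Frostman's construction turns this set function into a measure of finite Wolff energy. The elementary inequality (6) below is a shifted form of the Caccioppoli estimate behind Yau's Liouville theorem [Y], also used in [PVV]. The passage from a maximal function to an energy follows an idea of Muckenhoupt–Wheeden and Wolff; see [AH].

## 2. Proof of Theorem 3

### 2.1 A subadditive set function

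Suppose $H$ is not $L^p$-unique. Then some real $u\in L^q(\mu)$, $u\ne0$, annihilates $(H+1)C_c^\infty$. By elliptic regularity, $u$ is a weak solution of $(H+1)u=0$ in $C(\Omega)\cap W^{1,2}_{\rm loc}$.

The regularity fact used here is from [BKR, §2]. If a nondivergence elliptic operator has locally Lipschitz leading coefficients and locally bounded lower order coefficients, then $L^1_{\rm loc}$ solutions of its adjoint equation lie in $W^{1,t}_{\rm loc}$ for all $t<\infty$. We apply it to $u\rho$.

Multiply $u$ by a constant so that $u>2$ somewhere. Put $w=(u-1)_+$ and $\Omega_+=\{w>0\}$. Then $w\in L^q(\mu)$, $\mu(\Omega_+)<\infty$, and $w\ge1$ on some closed ball $B_0\subset\Omega$.

Let $X=\partial\Omega$, with $\infty$ adjoined if $\Omega$ is unbounded. For compact $K\subset X$, call $\Psi\in C(\Omega)\cap W^{1,2}_{\rm loc}$ *admissible for $K$* if $\Psi\ge0$, $\Psi\ge1$ on $B_0$, and $\Psi$ vanishes in a neighbourhood of $K$. Define
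$$\mathfrak c(K)=\inf_{\Psi\text{ admissible}}\int\Gamma(w,\Psi)_-\,d\mu ,\qquad t_-=\max(-t,0).$$

If $\Psi_1,\dots,\Psi_j$ are admissible for $K_1,\dots,K_j$, then $\Psi=\min_i\Psi_i$ is admissible for the union. At almost every point, $\nabla\Psi$ equals one of the $\nabla\Psi_i$. Hence
$$\Gamma(w,\Psi)_-\le\max_i\Gamma(w,\Psi_i)_- . \tag{5}$$
So $\mathfrak c$ is monotone and finitely subadditive.

**Lemma 5.** *$X$ is not a countable union of compact sets $K_i$ with $\mathfrak c(K_i)=0$.*

*Proof.* Let $\Psi$ be admissible for $X$. It has compact support in $\Omega$. Test the equation for $u$ with $\Psi\min(1,w/\varepsilon)$, discard the nonnegative term containing $\Gamma(w)$, and let $\varepsilon\to0$. This gives
$$\int\Gamma(w,\Psi)\,d\mu+\int_{\Omega_+}(1+V)u\Psi\,d\mu\le0 .$$
Thus $\mathfrak c(X)\ge\mu(B_0)>0$.

If such sets $K_i$ existed, we could choose admissible $\Psi_i$ with $\sum_i\int\Gamma(w,\Psi_i)_-\,d\mu<\mu(B_0)$. Finitely many of the neighbourhoods on which the $\Psi_i$ vanish cover $X$. Then (5) gives $\mathfrak c(X)<\mu(B_0)$, a contradiction. ∎

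It therefore suffices to prove $\mathfrak c(K)=0$ in cases (a)–(c), and for $K=\{\infty\}$.

Let $\varphi$ be Lipschitz, equal to $1$ on $B_0$, and zero in a neighbourhood of $K$. For $a,\lambda>0$, the function $\Psi=\varphi^2(1+w/\lambda)^a$ is admissible, and
$$\Gamma(w,\Psi)=\tfrac a\lambda\varphi^2(1+w/\lambda)^{a-1}\Gamma(w)+2\varphi(1+w/\lambda)^a\,\Gamma(w,\varphi).$$
Completing the square gives
$$\Gamma(w,\Psi)_-\le a^{-1}\lambda^{-a}(w+\lambda)^{1+a}\,\Gamma(\varphi)\,\mathbf 1_{\Omega_+}. \tag{6}$$

### 2.2 Cases (b) and (c), and the point at infinity

In case (b), let $\varphi$ be the piecewise linear function of $\delta_K$ that rises from $0$ to $1$ across $L_k$. With $a=q-1$, (6) gives
$$\mathfrak c(K)\lesssim a_k\lambda^{1-q}\int_{L_k\cap\Omega_+}(w+\lambda)^q\,d\mu .$$

If $(a_k)$ is bounded, take $\lambda=1$. The right side tends to zero, because $(w+1)^q$ is integrable on $\Omega_+$ and the $L_k$ are disjoint. The same argument on the annuli $2^k<|x|<2^{k+1}$ shows that $\mathfrak c(\{\infty\})=0$.

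Otherwise, optimize in $\lambda$ to obtain
$$\mathfrak c(K)^q\big(a_k^p\mu(L_k)\big)^{-1/(p-1)}\lesssim\int_{L_k}w^q\,d\mu .$$
Summing over $k$ forces $\mathfrak c(K)=0$.

In case (c), $w$ is a subsolution of $\nabla\cdot\rho\mathbb D\nabla$. For $x$ near $K$, this operator has bounded ellipticity ratio on $B(x,\delta(x)/2)$. The local maximum estimate [HL, Theorem 4.1] gives
$$w(x)^q\lesssim\delta(x)^{-d-\gamma}\int_{B(x,\delta(x)/2)}w^q\,d\mu\longrightarrow0\qquad(\delta_K(x)\to0).$$
Hence $\Psi=(2w-1)_+$ is admissible. Since $\Gamma(w,\Psi)\ge0$, we get $\mathfrak c(K)=0$.

### 2.3 Case (a)

Put $\sigma=2-\beta>0$ and $s=N-\sigma p$. We may assume $K\ne\emptyset$. Then $s\ge0$, so $N>\sigma$. Suppose $\mathfrak c(K)>0$. We construct a probability measure on $K$ of finite energy, contradicting nullity.

**Step 1: one ball.** Let $P'$ be the exponent conjugate to $P$. Since $P'<q$, we can choose $a>0$ with $b:=(1+a)P'<q$.

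For $\xi\in K$ and small $r$, take $\varphi=0$ on $B(\xi,2r)$ and $\varphi=1$ outside $B=B(\xi,3r)$, with $|\nabla\varphi|\le1/r$. By (6), Hölder's inequality and (4),
$$\begin{aligned}\mathfrak c\big(K\cap\overline B(\xi,r)\big)&\lesssim r^{-2}\lambda^{-a}\int_B(w+\lambda)^{1+a}\|\mathbb D\|\,d\mu\\&\lesssim r^{N-\sigma}\lambda^{-a}\Big(\lambda^b+r^{-N}\int_Bw^b\,d\mu\Big)^{1/P'}.\end{aligned}$$
Let $\lambda^b$ decrease to $r^{-N}\int_Bw^b\,d\mu$. This gives
$$\mathfrak c\big(K\cap\overline B(\xi,r)\big)\lesssim r^{N-\sigma}\Big(r^{-N}\int_{B(\xi,3r)}w^b\,d\mu\Big)^{1/b}. \tag{7}$$

**Step 2: Frostman's construction** (compare [M, Theorem 8.8]). For a half-open dyadic cube $Q$, put $h(Q)=\min\{1,\mathfrak c(K\cap\overline Q)\}$.

In each cube $Q$ of side $2^{-j}$ that meets $K$, place mass $h(Q)$ at a point of $K\cap Q$. Pass through the larger generations up to side $1$. Whenever a cube $Q$ has mass greater than $h(Q)$, scale its mass down to $h(Q)$.

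The resulting measure $\nu_j$ satisfies $\nu_j(Q)\le h(Q)$ in all these generations. Every point of $K$ lies in a cube where equality holds. The maximal such cubes are disjoint, so subadditivity gives $\nu_j(K)\ge\min\{1,\mathfrak c(K)\}$. The total masses are also bounded above. Let $\nu$ be a weak subsequential limit, normalized to have mass one.

A ball of radius $r\le1/2$ meets at most $3^d$ dyadic cubes of side in $[r,2r)$. Hence
$$\nu(B(\xi,r))\lesssim\mathfrak c\big(K\cap\overline B(\xi,(1+2\sqrt d)r)\big).$$
Put $A=3(1+2\sqrt d)$. By (7), there is a small $r_*>0$ such that
$$\Theta(\xi,r):=\frac{\nu(B(\xi,r))}{r^{N-\sigma}}\lesssim\Big(r^{-N}\int_{B(\xi,Ar)}w^b\,d\mu\Big)^{1/b}\qquad(\xi\in K,\ r\le r_*). \tag{8}$$

**Step 3: the energy is finite.** For $t\ge t_0:=r_*^{\sigma-N}$, put
$$R_t(\xi)=\sup\{r>0:\Theta(\xi,r)>t\},\qquad\sup\emptyset=0 .$$
Then $R_t\le r_*$. The definition of $s$ and the layer cake formula give
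$$I_{s,p}(\nu)=\int_K\int_0^1\Theta^{q-1}r^{\sigma-1}\,dr\,d\nu\lesssim1+\int_{t_0}^\infty t^{q-2}\int_KR_t^\sigma\,d\nu\,dt. \tag{9}$$

Fix $t\ge t_0$. Whenever $R_t(\xi)>0$, choose $r(\xi)>R_t(\xi)/2$ with $\Theta(\xi,r(\xi))>t$. Vitali's covering lemma gives disjoint balls $B(\xi_i,Ar_i)$, with $r_i=r(\xi_i)$, such that every such $\xi$ lies in some $B(\xi_i,3Ar_i)$ with $r(\xi)\le2r_i$.

Since $3Ar_i>R_t(\xi_i)$, we have $\Theta(\xi_i,3Ar_i)\le t$. Therefore
$$\int_KR_t^\sigma\,d\nu\le\sum_i(4r_i)^\sigma\,\nu(B(\xi_i,3Ar_i))\lesssim t\sum_ir_i^N .$$

By (8), $t^br_i^N\lesssim\int_{B(\xi_i,Ar_i)}w^b\,d\mu$. By (4), the part of this integral where $w\le\eta t$ can be absorbed on the left, for a small fixed $\eta>0$. Disjointness then gives
$$\sum_ir_i^N\lesssim t^{-b}\int_{\{w>\eta t\}}w^b\,d\mu .$$
Insert these bounds in (9). Since $b<q$,
$$I_{s,p}(\nu)\lesssim1+\int_0^\infty t^{q-1-b}\int_{\{w>\eta t\}}w^b\,d\mu\,dt\lesssim1+\int w^q\,d\mu<\infty .$$
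This contradiction proves Theorem 3. ∎

## 3. Proof of Theorem 4

Section 2.1 applies with $X=\overline M\setminus M$, adjoining $\infty$ if $M$ is unbounded. Cutoffs built from the distance to a base point give $\mathfrak c(\{\infty\})=0$, as in §2.2.

Let $K$ be one of the given compact sets. For small $\varepsilon$, choose a finite cover as in the hypothesis, with sum at most a constant $C_K$ independent of $\varepsilon$. Let $\varphi_i$ vanish on $B(x_i,r_i)$ and equal $1$ outside $B(x_i,2r_i)$, with $\Gamma(\varphi_i)\le r_i^{-2}$.

Fix $t>0$. Use (6) with $a=q-1$ and $\lambda_i=t\,r_i^{-2(p-1)}$. Since $(p-1)(q-1)=1$,
$$\Gamma(w,\Psi_i)_-\lesssim\big(t\,r_i^{-2p}+t^{1-q}w^q\big)\mathbf 1_{B(x_i,2r_i)} .$$
The function $\min_i\Psi_i$ is admissible for $K$. Because (5) involves a maximum, the second term is counted only once at each point. Thus
$$\mathfrak c(K)\lesssim tC_K+t^{1-q}\int_{\{\operatorname{dist}(\cdot,K)<2\varepsilon\}}w^q\,d\mu .$$
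Let $\varepsilon\to0$ and then $t\to0$. We get $\mathfrak c(K)=0$, and Lemma 5 finishes the proof. ∎

## 4. Necessity

**Theorem 6.** *Let $K\subset\partial\Omega$ be compact, $\beta<2$ and $\gamma\in\mathbb R$. Suppose (1) and the twisted cone condition hold near $K$. Suppose also that*
$$\int_{\Omega\cap B(\zeta,r)}\delta^t\,dx\lesssim r^{d+t}\qquad\text{for }t=\gamma\text{ and }t=\beta+\gamma, \tag{10}$$
*for small $r$ and all $\zeta\in\partial\Omega$ in a neighbourhood of $K$. If $K$ is not $(d+\gamma-(2-\beta)p,\,p)$-null, then $H_0$ is not $L^p$-unique.*

The proof bounds a Green function up to the boundary. It adapts the classical representation formula on John domains and De Giorgi's iteration to our weights.

### 4.1 Notation and a representation formula

Put $\theta=\beta+\gamma$, $n=d+\theta$ and $N=d+\gamma$. Decrease $r_0$ so that the hypotheses hold where $\delta_K<4r_0$. Let $U=\Omega\cap\{\delta_K<3r_0\}$ and $dm=\mathbf 1_U\delta^\theta dx$. By (10), $m(U)$ and $\mu(U)$ are finite.

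For a curve $z$ starting at $x$ as in the cone condition, let $B_t=B(z(t),ct/2)$. Every $y\in B_t$ satisfies $|x-y|\le3t/2$ and $\delta(y)\ge ct/2$.

For $f\in W^{1,1}_{\rm loc}$, the mean of $f$ over $B_t$ has $t$-derivative bounded by $Ct^{-d}\int_{B_t}|\nabla f|$. At Lebesgue points $x$, this mean tends to $f(x)$ as $t\to0$. Integrating in $t$ gives, for almost every $x\in\Omega$ with $\delta_K(x)<r_0$,
$$|f(x)|\lesssim\int_S|f|\,dy+\int_U\mathcal K(x,y)|\nabla f(y)|\,dy. \tag{11}$$
Here $S=U\cap\{\delta\ge cr_0/2\}$ is relatively compact in $\Omega$, and
$$\mathcal K(x,y)=|x-y|^{1-d}\,\mathbf 1_{\{|x-y|\le3\delta(y)/c\}} .$$
Formula (11) uses only the cone condition.

For $\xi\in K$ and $r\le r_0$, choose $x\in\Omega$ with $|x-\xi|<r/4$ and set $W(\xi,r)=B_{r/2}$. This ball has radius $cr/4$ and lies in $\Omega\cap B(\xi,r)$. On it, $cr/4\le\delta\le r$. Thus
$$m(W(\xi,r))\asymp r^n,\qquad\mu(W(\xi,r))\asymp r^N .$$
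For fixed $\xi$ and dyadic $r$, these balls have bounded overlap. Hence $n>0$ and $N>0$. It follows from (10) that $m(B(\zeta,r))\lesssim r^n$ for all $\zeta\in\partial\Omega$ and $r>0$.

Define $\tau>0$ and $s'=N-(N-\tau)p$ as follows.

- If $n>2$, put $\tau=n-2$. Then $s'=d+\gamma-(2-\beta)p$.
- If $n\le2$, take $\tau>0$ so small that $s'<0$.

In both cases $\tau\ge n-2$, and $K$ carries a probability measure $\nu$ with $I_{s',p}(\nu)<\infty$.

Let $\mathcal W$ be the Hilbert space of real $f\in W^{1,2}_{\rm loc}(\Omega)$ with
$$\|f\|_{\mathcal W}^2=\int(\Gamma(f)+f^2)\,d\mu<\infty .$$
Define the Neumann resolvent $G:L^2(\mu)\to\mathcal W$ by $\langle Gh,f\rangle_{\mathcal W}=\int hf\,d\mu$. As the resolvent of a Dirichlet form, $G$ is symmetric, preserves positivity, and contracts every $L^t(\mu)$ norm. Also $G(H_0+1)\varphi=\varphi$ for $\varphi\in C_c^\infty(\Omega)$.

### 4.2 Estimates on boundary balls

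Put $R_0=cr_0/4$. A *boundary ball* is a ball $B=B(\zeta,R)$ with $\zeta\in\partial\Omega$, $\delta_K(\zeta)\le R_0$ and $R\le R_0$. It does not meet $S$.

**Lemma 7.** *There is $\varepsilon\in(0,1/2)$ such that, for every boundary ball $B$ and every bounded $f\in\mathcal W$,*
$$R^{-n}\int_B|f|\,dm\lesssim R^{-\tau/2}\|f\|_{\mathcal W}. \tag{12}$$
*If $f$ vanishes outside $B$, then also*
$$\int f^2\,dm\lesssim R^2\Big(\frac{m(\{f\ne0\})}{R^n}\Big)^{2\varepsilon}\int|\nabla f|^2\,dm. \tag{13}$$

*Proof.* Let $1\le\chi<d/(d-1)$. Split the integral in $x$ at $|x-y|=\delta(y)/2$. In the inner part use $\delta(x)\asymp\delta(y)$, and in the outer part use the volume bound for $m$. This gives
$$\|\mathcal K(\cdot,y)\|_{L^\chi(m)}\lesssim\delta(y)^{1-d+n/\chi}. \tag{14}$$

Put $F(y)=\int_B\mathcal K(x,y)\,dm(x)$. On $2B$, (14) with $\chi=1$ gives $F\lesssim R\delta^\theta$. Outside $2B$ we have $F(y)\lesssim R^n|y-\zeta|^{1-d}$, and $F(y)=0$ unless $\delta(y)\asymp|y-\zeta|$. Hence
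$$\int_UF^2\delta^{-\theta}\,dy\lesssim R^{n+2}+R^{2n}\int_R^Ct^{1-n}\,dt\lesssim R^{2n-\tau}.$$
Integrate (11) over $B$ and apply Cauchy–Schwarz to get (12).

Now choose $0<\varepsilon<\min(1/d,1/n)$ and $\chi=1/(1-\varepsilon)$. If $f$ vanishes outside $B$, then (11), (14) and Minkowski's inequality give
$$\|f\|_{L^\chi(m)}\lesssim\int|\nabla f|\,\delta^{1-n\varepsilon}\,dm\le R^{1-n\varepsilon}\int|\nabla f|\,dm .$$
Also $\|f\|_{L^1(m)}\le m(\{f\ne0\})^\varepsilon\|f\|_{L^\chi(m)}$. Apply these two inequalities to $f^2$ and use Cauchy–Schwarz to get (13). ∎

**Lemma 8.** *Let $B$ be a boundary ball, and let $v$ be a constant plus a bounded element of $\mathcal W$. Suppose $\int\Gamma(v,f)\,d\mu\le0$ for all nonnegative $f\in\mathcal W$ vanishing outside $B$. Then*
$$\operatorname*{ess\,sup}_{\Omega\cap\frac12B}v_+\lesssim J^4,\qquad J=R^{-n}\int_Bv_+^{1/4}\,dm .$$

*Proof.* Let $M(r)$ be the essential supremum of $v_+$ on $\Omega\cap B(\zeta,r)$. Fix $R/2\le r<r'\le R$ and $\lambda>0$. Put
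$$T=\frac R{r'-r},\qquad r_j=r+2^{-j}(r'-r),\qquad\lambda_j=\lambda(1-2^{-j}),$$
$$Y_j=R^{-n}\int_{B(\zeta,r_j)}(v-\lambda_j)_+^2\,dm .$$
Let $\eta_j$ be the linear cutoff between the radii $r_{j+1}$ and $r_j$, and let $f_j=\eta_j(v-\lambda_{j+1})_+$. Testing with $\eta_jf_j$, and using Chebyshev's inequality, gives
$$\int|\nabla f_j|^2\,dm\lesssim4^jT^2R^{n-2}Y_j,\qquad m(\{f_j\ne0\})\lesssim4^j\lambda^{-2}R^nY_j .$$
By (13),
$$Y_{j+1}\lesssim16^jT^2\lambda^{-4\varepsilon}Y_j^{1+2\varepsilon}.$$
Thus $Y_j\to0$ if $\lambda^2\ge CT^{1/\varepsilon}Y_0$. It follows that $M(r)^2\lesssim T^{1/\varepsilon}M(r')^{7/4}J$. Young's inequality gives
$$M(r)\le\tfrac12M(r')+CT^{4/\varepsilon}J^4 .$$
Iterate along radii increasing from $R/2$ to $R$, whose gaps decrease geometrically with ratio sufficiently close to $1$. Since $M$ is bounded, we obtain $M(R/2)\lesssim J^4$. ∎

### 4.3 The Green function

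Put $R_1=R_0/4$.

**Lemma 9.** *Let $\xi\in K$, $r\le R_1/4$, $W=W(\xi,r)$ and $g=G(\mathbf 1_W/\mu(W))$. Uniformly in $\xi$ and $r$,*
$$g(x)\lesssim|x-\xi|^{-\tau}\quad\text{for }|x-\xi|\le R_1,\qquad\int_{\{|x-\xi|\ge R_1\}}g^q\,d\mu\lesssim1 .$$

*Proof.* The function $g$ is nonnegative, bounded and continuous, and $\int g\,d\mu\le1$. For $\lambda>0$,
$$\|\min(g,\lambda)\|_{\mathcal W}^2\le\langle g,\min(g,\lambda)\rangle_{\mathcal W}\le\lambda .$$
By (12), every boundary ball satisfies
$$R^{-n}m(B\cap\{g>\lambda\})\lesssim\min\{1,(R^{-\tau}/\lambda)^{1/2}\}.$$
Integration in $\lambda$ yields
$$\Big(R^{-n}\int_Bg^{1/4}\,dm\Big)^4\lesssim R^{-\tau}. \tag{15}$$

Let $|x-\xi|\le R_1$, $\ell=|x-\xi|+r$ and $c_1=c/100$.

*Suppose $\delta(x)\le c_1\ell$.* Let $\zeta$ be a boundary point nearest to $x$. Every $y\in W$ satisfies
$$|y-\zeta|\ge\max\{cr/4,\ \ell-2r-c_1\ell\}>4c_1\ell .$$
So Lemma 8 applies to $g$ on $B(\zeta,4c_1\ell)$. With (15), it gives $g(x)\lesssim\ell^{-\tau}$.

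*Suppose $\delta(x)>c_1\ell$.* On $B'=B(x,c_1\ell/2)$ we have $\rho\mathbb D\asymp\ell^\theta I$. If $B'$ meets $W$, then $r\asymp\ell$. Whether or not it does,
$$-\nabla\cdot\rho\mathbb D\nabla g\le\rho\mathbf 1_W/\mu(W)\lesssim\ell^{-d}\quad\text{on }B' .$$
The interior local maximum estimate holds with every positive exponent [HL, Theorem 4.1]. Together with (15) on $B(\xi,2\ell)$, it gives
$$g(x)\lesssim\Big(\ell^{-d}\int_{B'}g^{1/4}\,dy\Big)^4+\ell^{2-\theta-d}\lesssim\ell^{-\tau}.$$

This proves the first bound. In particular, $g\le C$ where $R_1/2\le|x-\xi|\le R_1$. Testing the equation for $g$ with $(g-C)_+\mathbf 1_{\{|x-\xi|>R_1/2\}}$ shows that $g\le C$ outside $B(\xi,R_1)$. The second bound now follows from $\int g\,d\mu\le1$. ∎

### 4.4 Proof of Theorem 6

**A potential bounded below near $K$.** Let $f=G\mathbf 1_U$. Then $0\le f\le1$, and $f>0$ by the strong maximum principle. On each boundary ball, $v=\lambda-f$ satisfies the hypothesis of Lemma 8. Therefore
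$$\sup_{\Omega\cap\frac12B}(\lambda-f)_+\le C\lambda\big(R^{-n}m(B\cap\{f<\lambda\})\big)^4 .$$
For small $\lambda>0$ the right side is at most $\lambda/2$. By compactness, $f\ge c_0>0$ near $K$.

Let $\varphi\in C_c^\infty(\Omega)$ be real, and put $h=\mathbf 1_U-(H_0+1)\varphi$. Then $Gh=f-\varphi\ge c_0$ on $W(\xi,r)$, for all $\xi\in K$ and sufficiently small $r$. The symmetry of $G$ and Lemma 9 give
$$c_0\le\int gh\,d\mu\lesssim\|h\|_{L^p(\mu)}+\int_{B(\xi,R_1)}\frac{|h(x)|}{|x-\xi|^\tau}\,d\mu(x)\qquad(\xi\in K). \tag{16}$$
The constants do not depend on $\varphi$.

**Integration against $\nu$.** For $k\ge0$ put $\ell_k=2^{-k}R_1$, and let $Z_k$ be a maximal $\ell_k$-separated subset of $K$. For $z\in Z_k$ put
$$h_{z,k}=\ell_k^{-N}\int_{B(z,2\ell_k)}|h|\,d\mu .$$
The $\nu$-integral of the last term of (16) is at most a constant times
$$\sum_{k,z}\ell_k^{N-\tau}\nu(B(z,\ell_k))\,h_{z,k}\le\Big(\sum_{k,z}\frac{\nu(B(z,\ell_k))^q}{\ell_k^{s'(q-1)}}\Big)^{1/q}\Big(\sum_{k,z}\ell_k^Nh_{z,k}^p\Big)^{1/p}.$$

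For fixed $k$, the balls $B(z,\ell_k)$ have bounded overlap. Each is contained in $B(\xi,2\ell_k)$ for every one of its points $\xi$. So the first sum on the right is $\lesssim I_{s',p}(\nu)<\infty$.

For the second sum, define
$$\mathcal Mh(x)=\sup\Big\{r^{-N}\int_{B(z,r)}|h|\,d\mu:\ z\in K,\ r\le2R_1,\ x\in B(z,r)\Big\}.$$
Since $\mu(B(z,5r))\lesssim r^N$, the operator $\mathcal M$ is bounded on $L^\infty(\mu)$ and, by Vitali's lemma, of weak type $(1,1)$. Hence it is bounded on $L^p(\mu)$.

The balls $W(z,\ell_k)$ have bounded overlap over all $k$ and $z$, because $\delta\asymp\ell_k$ on them. They have $\mu$-measure $\asymp\ell_k^N$, and $\mathcal Mh\ge h_{z,k}$ on them. Thus
$$\sum_{k,z}\ell_k^Nh_{z,k}^p\lesssim\int(\mathcal Mh)^p\,d\mu\lesssim\|h\|_{L^p(\mu)}^p .$$

Integrating (16) against $\nu$ now gives $c_0\lesssim\|\mathbf 1_U-(H_0+1)\varphi\|_{L^p(\mu)}$ for every $\varphi$. So $(H_0+1)C_c^\infty$ is not dense. ∎

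## 5. Proofs of Theorems 1 and 2

**Proof of Theorem 1.** On a ball of radius $r$ centred on $\partial\Omega$ we have $\delta\le r$. Since $\beta,\gamma\ge0$, the upper bounds in (1) give (4) with $N=d+\gamma$ and any $P$. Theorem 3(a) therefore gives sufficiency. Condition (10) holds for the same reason, and Theorem 6 gives necessity. ∎

**Proof of Theorem 2.** Near a piece $K$ we have $\delta=\delta_K$. If $K$ is Ahlfors regular of codimension $\kappa$, counting balls gives
$$|B(\xi,r)\cap\{\delta_K<\varepsilon\}|\lesssim\varepsilon^\kappa r^{d-\kappa}\qquad(\xi\in K,\ 0<\varepsilon\le r\le1).$$
Consequently
$$\int_{B(\xi,r)}\delta_K^t\,dx\lesssim r^{d+t}\qquad(t>-\kappa). \tag{17}$$

(i) In the first alternative, $(a_k)$ is bounded. In the second, $a_k\lesssim2^{k(2-\beta)}$ and $\mu(L_k)\lesssim2^{-k(\gamma+\kappa)}$, so $a_k^p\mu(L_k)$ is bounded. Both fall under Theorem 3(b). The third alternative is Theorem 3(c).

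(ii) Here $\beta<2$ and $\gamma>-\kappa$. If also $\theta=\beta+\gamma>-\kappa$, then (17) gives (10). Moreover $s=d+\gamma-(2-\beta)p<d-\kappa$, so $I_{s,p}(\nu_K)<\infty$. Theorem 6 applies.

It remains to treat $\theta\le-\kappa$. Use $U$, $S$, $\mathcal W$ and $G$ from §4.1, with $r_0$ small.

Suppose $H_0$ is $L^p$-unique. The Neumann and Friedrichs resolvents are $L^p$ contractions that agree on the dense set $(H_0+1)C_c^\infty$. They therefore coincide. Since the range of $G$ is dense in $\mathcal W$, it follows that $C_c^\infty(\Omega)$ is dense in $\mathcal W$.

Choose $\psi\in C_c^\infty(\mathbb R^d)$ equal to $1$ on $U$ and zero near the other pieces. Then $\psi\in\mathcal W$, because $\gamma>-\kappa$.

For $\varphi\in C_c^\infty(\Omega)$, the function $f=\psi-\varphi$ equals $1$ near $K$. Let $x\to\xi\in K$ in (11), and integrate against $\nu_K$. This gives
$$1\lesssim\int_S|f|\,dy+\int_U|\nabla f|\,\delta^{1-\kappa}\,dy\lesssim\|f\|_{\mathcal W}\Big(1+\int_U\delta^{2-2\kappa-\theta}\,dy\Big)^{1/2}.$$
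The last integral is finite by (17). So $\psi$ is not in the closure of $C_c^\infty(\Omega)$, a contradiction. ∎

## 6. In the remaining strip the constants matter

**Proposition 10.** *Let $0\le\beta<3/2$ and $-d<\gamma\le-1$. There is a smooth bounded domain with two smooth pairs $(\mathbb D,\rho)$ satisfying (1), such that $H_0$ is essentially self-adjoint for one pair and not for the other.*

*Proof.* Take a smooth bounded domain that coincides with $\{x_1>0\}$ near $0$. If $\mathbb D=\delta^\beta I$ and $\rho=\delta^\gamma$ near the boundary, then (2) holds with $\Lambda=1$. So $H_0$ is essentially self-adjoint by [NN1].

For the second pair, let $k\in\{2,\dots,d\}$ be the integer with $0<k+\gamma\le1$. Write $x=(x',x'')\in\mathbb R^k\times\mathbb R^{d-k}$ and $r=|x'|$. Let $\Pi$ be the orthogonal projection of $\mathbb R^k$ onto $\mathbb Rx'$. Near $0$, set
$$\rho=x_1^\gamma,\qquad\mathbb D=x_1^\beta\Big[\big(\Pi+\varepsilon(I_k-\Pi)\big)\oplus I_{d-k}\Big].$$
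Extend these smoothly to $\Omega$, preserving (1).

Put $\theta=\beta+\gamma<1$ and $Y=(x_1/r)^{1-\theta}$. Separation of variables gives
$$-H_0\big(f(r)Y\big)=x_1^\beta\Big[f''+\frac{k-1+\theta}rf'-\frac{\varepsilon(1-\theta)(k-1)}{r^2}f\Big]Y .$$
The angular eigenvalue can be read off from the solution $x_1^{1-\theta}$ at $\varepsilon=1$. Thus $H_0(r^{-a}Y)=0$, where $a$ is the positive root of
$$a\big(a-(k+\theta-2)\big)=\varepsilon(1-\theta)(k-1).$$
As $\varepsilon\to0$, this root decreases to $\max(0,k+\theta-2)$. Since $0<k+\gamma<4-2\beta$, we can fix $\varepsilon>0$ so that $2a<k+\gamma$.

Let $v=\chi_1(r)\chi_2(x'')r^{-a}Y$, where the smooth cutoffs have small support and equal $1$ near $0$. The radial integral in $\int v^2\,d\mu$ converges because $2a<k+\gamma$. The angular integral converges because $2-2\theta+\gamma>-1$. So $v\in L^2(\mu)$.

Since $\beta\ge0$, we also have $|H_0v|\lesssim r^{-a}Y$ on the support of $v$. Hence $v\in\mathcal D(H_0^*)$. However, $2a>k+\theta-2$, so for a small $r_1>0$,
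$$\int\Gamma(v)\,d\mu\gtrsim\int_0^{r_1} r^{k+\theta-3-2a}\,dr=\infty .$$
Thus $v$ is not in the domain of the Friedrichs extension, and $H_0$ is not essentially self-adjoint. ∎

## References

[AH] D. R. Adams, L. I. Hedberg, *Function Spaces and Potential Theory*, Springer, 1996.

[BKR] V. I. Bogachev, N. V. Krylov, M. Röckner, On regularity of transition probabilities and invariant measures of singular diffusions under minimal conditions, *Comm. Partial Differential Equations* 26 (2001).

[BLV] A. Bisterzo, S. Lincastri, G. Veronelli, $L^p$-Liouville properties and realizations of Schrödinger operators on incomplete Riemannian manifolds, arXiv:2610.29514.

[HL] Q. Han, F. Lin, *Elliptic Partial Differential Equations*, 2nd ed., AMS, 2011.

[HMS] M. Hinz, J. Masamune, K. Suzuki, Removable sets and $L^p$-uniqueness on manifolds and metric measure spaces, arXiv:2204.01378.

[LR] J. Lehrbäck, D. W. Robinson, Uniqueness of diffusion on domains with rough boundaries, *Nonlinear Anal.* 131 (2016).

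[M] P. Mattila, *Geometry of Sets and Measures in Euclidean Spaces*, Cambridge University Press, 1995.

[NN1] G. Nenciu, I. Nenciu, Drift-diffusion equations on domains in $\mathbb R^d$: essential self-adjointness and stochastic completeness, arXiv:1609.07689.

[NN2] G. Nenciu, I. Nenciu, Weak anisotropic Hardy inequality: essential self-adjointness of drift-diffusion operators on domains in $\mathbb R^d$, revisited, arXiv:2205.10494.

[PVV] S. Pigola, D. Valtorta, G. Veronelli, Approximation, regularity and positivity preservation on Riemannian manifolds, arXiv:2301.05159.

[R1] D. W. Robinson, On self-adjointness of symmetric diffusion operators, arXiv:1911.03018.

[R2] D. W. Robinson, The weighted Hardy inequality and self-adjointness of symmetric diffusion operators, arXiv:2006.13403.

[R3] D. W. Robinson, The weighted Hardy constant, arXiv:2103.07848.

[Y] S.-T. Yau, Some function-theoretic properties of complete Riemannian manifold and their applications to geometry, *Indiana Univ. Math. J.* 25 (1976).
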